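\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title{Bounds for the Boltzmann equation without cut-off under integrable macroscopic quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a priori estimates in $L^\infty$ for the space inhomogeneous Boltzmann equation without cut-off, with a lower bound on the temperature in place of the usual entropy bound. The macroscopic quantities only need to be controlled in $L^p_{t,x}$ for a finite $p$. We also obtain a blow-up criterion that involves no lower bounds. For moderately soft potentials, it says that no singularity forms while the mass density stays in $L^p_{t,x}$.
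\end{abstract}

\maketitle

\section{Introduction}

This article asks how much macroscopic information is needed to bound a solution of the non cut-off Boltzmann equation. For hard and moderately soft potentials, Silvestre \cite[Theorem 1.2]{S} obtained an $L^\infty$ estimate assuming that, at every point $(t,x)$, the mass, energy and entropy densities are bounded above and the mass density is bounded below. That estimate is the first step of the conditional regularity theorem of Imbert and Silvestre \cite{IS}. We replace the entropy by the temperature, and the pointwise assumptions by integrability assumptions.

Let $N\ge2$. The equation is
\begin{equation}\label{e:boltzmann}
\TT f:=f_t+v\cdot\nabla_xf=Q(f,f),\qquad Q(f,g)=\int_{\R^N}\int_{\partial B_1}\big(f(v_*')g(v')-f(v_*)g(v)\big)B\dd\sigma\dd v_*.
\end{equation}
With $d=|v-v_*|$, we have $v'=(v+v_*+d\sigma)/2$, $v_*'=(v+v_*-d\sigma)/2$ and $\cos\theta=\sigma\cdot(v-v_*)/d$. The cross section is
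\[
B=d^\gamma b(\cos\theta),\qquad b(\cos\theta)\approx\theta^{-(N-1)-\nu},\qquad \gamma>-N,\quad\nu\in(0,2).
\]
A \emph{solution} is a smooth function $f\ge0$ on $[0,T]\times\R^N\times\R^N$ which satisfies \eqref{e:boltzmann}, and such that $\vv^qD^jf$ is bounded for all $q$ and $j$. These qualitative bounds never enter the estimates.

The moments, mass, energy and temperature are the functions of $(t,x)$ given by
\[
M_k=\int f\vv^k\dd v,\qquad M=\int f\dd v,\qquad E=\int f|v|^2\dd v,\qquad \Theta=\frac1{NM}\int f|v-u|^2\dd v,
\]
where $u=M^{-1}\int fv\dd v$. We set
\[
\HH=M+M^{-1}+E+\Theta^{-1},\qquad I_k(t)=\sup_{x_0}\int_{B_1(x_0)}M_k(t,x)\dd x.
\]
For a function $g(t,x)$, we write $\|g\|_p$ for the supremum of its $L^p$ norms on the sets $I\times B_1(x_0)$, where $I\subset[0,T]$ is an interval of length at most one.

\begin{thm}\label{t:temperature}
Assume $\gamma+\nu>0$ and let $q\ge0$. There are finite constants $p$, $k$ and $C$, depending only on $N$, $B$ and $q$, with the following property. If $f$ is a solution, $K\ge1$, and
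\begin{align*}
\|\HH\|_p&\le K,\\
I_k(0)&\le K\qquad\text{\bf(only if $\gamma\le0$)},
\end{align*}
then $f(t,x,v)\le C(K+1/t)^C\vv^{-q}$ for all $t\in(0,T]$ and $x,v\in\R^N$.
\end{thm}

The estimate does not depend on $T$. For $\gamma>0$ it does not depend on the initial data either, and no higher moment is assumed even when $\gamma>2$. Combined with \cite{IS}, it gives the following.

\begin{cor}\label{c:smooth}
Assume $0<\gamma+\nu\le2$. Let $f$ be a solution, periodic in $x$, with $\HH\le K$ everywhere. Then $\vv^q|D^jf|\le C$ for $t\ge\tau>0$. The constant depends only on $N,B,K,\tau,j,q$ and, if $\gamma\le0$, on the numbers $I_k(0)$, $k\ge0$.
\end{cor}

To rule out a singularity at a finite time, we need no lower bounds at all.

\begin{thm}\label{t:criterion}
Let $\gamma>-N$ and $\nu\in(0,2)$, and define
\[
Y=\begin{cases}
M_s\ \text{ for some }s>\gamma&\text{if }\gamma\ge0,\\
M&\text{if }-\nu<\gamma<0,\\
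M+\|f\|_{L^r_v}\ \text{ for some finite }r>N/(N+\gamma+\nu)&\text{if }\gamma+\nu\le0.
\end{cases}
\]
There is $p<\infty$, depending only on $N$, $B$ and $s$ or $r$, with the following property. Let $T<\infty$, and let $f$ be periodic in $x$ and a solution on $[0,T']$ for every $T'<T$. If $\|Y\|_p<\infty$ on $[0,T)$, then $\vv^qf$ is bounded on $[0,T)\times\R^{2N}$ for every $q$. If $0<\gamma+\nu\le2$, the same holds for all derivatives of $f$.
\end{thm}

Both theorems rest on the next one. Its hypothesis \eqref{e:b} only says that $f(t,x,\cdot)$ is not close to a single Dirac mass.

\begin{thm}\label{t:Linfty}
Fix $n\ge2$ with $n>\gamma+\nu$, and $\beta>(N+1)/\nu$. If $\gamma+\nu\le0$, fix also $r>N/(N+\gamma+\nu)$ and $k_0>1-\frac N\nu(\gamma+\nu)$. Let $f$ be a solution, and let $\Lambda(t,x)\ge1$ satisfy
\begin{align}
M_n&\le\Lambda,\label{e:a}\\
\inf_{v\in\R^N}\int_{|w-v|\ge1/\Lambda}f(t,x,w)\dd w&\ge1/\Lambda,\label{e:b}\\
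\int\vv^{k_0}f^r\dd v&\le\Lambda\qquad\text{\bf(only if $\gamma+\nu\le0$)}.\label{e:c}
\end{align}
There are finite $p$ and $C$, depending only on $N$, $B$ and the fixed exponents, such that $\|\Lambda\|_p\le K$ with $K\ge1$ implies
\[
\|f(t)\|_{L^\infty}\le C\big(K^C+t^{-\beta}\big).
\]
\end{thm}

One would like to remove the remaining side conditions, and above all to drop \eqref{e:c} for every $\gamma>-N$. That statement is false, even under the pointwise assumptions of \cite{S}.

\begin{prop}\label{p:examples}
Let $N=3$ and $-2\le\gamma\le0$.
\begin{enumerate}
\item[(i)] There are space homogeneous solutions with $\HH$ uniformly bounded and $\|f(1)\|_{L^\infty}$ arbitrarily large. Thus the condition on $I_k(0)$ cannot be removed from Theorem \ref{t:temperature}.
\item[(ii)] If $\gamma<-5\nu/3$, they can be chosen with their entropy uniformly bounded above as well. Thus \eqref{e:c} cannot be removed from Theorem \ref{t:Linfty}.
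\item[(iii)] If $\gamma=0$, Theorem \ref{t:Linfty} fails for every $\beta<(N+1)/\nu$.
\end{enumerate}
\end{prop}

We do not know whether \eqref{e:c} can be removed in the rest of the range $\gamma+\nu\le0$, which includes the very soft inverse power laws in three dimensions. The exponents $p$ given by our proofs are large, and we make no claim that they are optimal.

\medskip
\noindent\textbf{Notation.} We write $\vv=(1+|v|^2)^{1/2}$. The letters $c$ and $C$, also when used as exponents, denote positive constants that depend only on $N$, $B$ and the fixed exponents. The relation $\approx$ means comparable up to such constants. We omit $(t,x)$ in computations where it is fixed.

\subsection{Comparison with previous results}

The assumptions of \cite{S} imply that $\HH$ is bounded and that \eqref{e:b} holds with a constant $\Lambda$, by \cite[Lemma 4.6]{S}. Hence Theorems \ref{t:temperature} and \ref{t:Linfty} contain the $L^\infty$ bound of \cite{S} for $\gamma+\nu>0$. For $\gamma+\nu\le0$, they weaken its extra hypothesis from $L^\infty_{t,x}$ to $L^p_{t,x}$, except at the endpoint value of $k_0$. With bounded entropy, the proof in \cite{S} gives the rate $t^{-N/\nu}$. Proposition \ref{p:examples}(iii) shows that this rate is lost without it. Pointwise decay under the assumptions of \cite{S} is due to Imbert, Mouhot and Silvestre \cite{IMS}.

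Desvillettes and Villani \cite{DV} proposed that bounds on the density, mean velocity and temperature should imply uniform regularity, and \cite{IS} asks whether the entropy assumption can be weakened. The closest earlier result is by Fern\'andez-Real, Ros-Oton and Weidner \cite{FRW}. For $\gamma\ge0$, they replace the entropy bound by two pointwise conditions: a lower bound on two eigenvalues of the pressure tensor, and an upper bound on a moment of order larger than $N$. These keep $f$ from concentrating on a line, so that the diffusion is still $N$-dimensional. They leave the case of a temperature bound open, and Corollary \ref{c:smooth} settles it for $0<\gamma+\nu\le2$. Their $L^\infty$ estimate is uniform as $\nu\to2$, which we do not claim for ours.

The continuation criteria that we know of all take a supremum in $x$. Henderson, Snelson and Tarfulea require bounded mass and energy densities when $\gamma+\nu\in[0,2]$ \cite{HST1}, and a weighted $L^\infty_{t,x}L^r_v$ bound for very soft potentials \cite{HST2}. Golding, Henderson and Silvestre \cite{GHS} require $\vv^{N+\gamma}f\in L^1_tL^\infty_{x,v}$. Theorem \ref{t:criterion} needs only a finite exponent in $t$ and $x$, and for soft potentials it does not involve the energy. The idea of letting the solution generate its own lower bound comes from \cite{HST1}.

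Our starting point is that collisions with a \emph{single} velocity $a$ already regularize in all directions. Two grazing collisions bring a particle back to the same ray from $a$, slightly closer to $a$. This gives a coercivity estimate which is linear in $f$. From it we derive a maximum principle, Proposition \ref{p:max}, that assumes no lower bound on $f$.

Smoothing from degenerate data was studied in the homogeneous case by Morimoto and Yang \cite{MY} and by Fournier \cite{F}. We combine De Giorgi's iteration with velocity averaging as in \cite{GIMV}. Level set methods were applied to the Boltzmann equation in \cite{AMSY,OS}, and to elliptic equations with merely integrable coefficients in \cite{Tr}. Absorbing the reaction term by a Hardy type inequality is in the spirit of \cite{GG}.

\section{Preliminaries}

\subsection{The two terms of the collision operator}

Symmetrizing $b$ does not change $Q(f,f)$. We therefore assume that $b\approx\theta^{-(N-1)-\nu}$ for $\theta\le\pi/2$ and $b=0$ otherwise. By the Carleman representation and the cancellation lemma (\cite[Sections 4 and 5]{S}, \cite{ADVW}), we have $Q=Q_1+Q_2$, where
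\begin{gather}
Q_1(f,g)=\iint f(v_*')\big(g(v')-g(v)\big)B\dd\sigma\dd v_*=\mathrm{p.v.}\int\big(g(v+z)-g(v)\big)K_f(v,z)\dd z,\notag\\
Q_2(f,g)=c_f\,g,\qquad c_f=C_b\,f*|\cdot|^\gamma,\quad C_b>0,\notag\\
K_f(v,z)=K_f(v,-z)\approx|z|^{-N-\nu}\int_{w\perp z,\ |w|\ge|z|}f(v+w)|w|^{\gamma+\nu+1}\dd w.\label{e:K}
\end{gather}
Let $A_f=f*|\cdot|^{\gamma+\nu}$. The identity
\begin{equation}\label{e:polar}
\int_{\partial B_1}\int_{w\perp\sigma}g(w)|w|\dd w\dd\sigma=c_N\int_{\R^N}g(w)\dd w
\end{equation}
gives $\int_{\varrho<|z|<2\varrho}K_f\dd z\le C\varrho^{-\nu}A_f$. Consequently,
\begin{equation}\label{e:Q1upper}
|Q_1(f,g)|\le CA_f\|g\|_{C^2}.
\end{equation}

We also use the weak forms
\begin{gather}
\int\varphi\,Q(f,g)\dd v=\iiint f(v_*)g(v)\big(\varphi(v')-\varphi(v)\big)B\dd\sigma\dd v_*\dd v,\label{e:weak1}\\
\int\varphi\,Q(f,f)\dd v=\iint_{|v_*|\le|v|}f(v)f(v_*)\,d^\gamma J_\varphi\dd v_*\dd v,\label{e:weak2}
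\end{gather}
where $J_\varphi=\int(\varphi(v')+\varphi(v_*')-\varphi(v)-\varphi(v_*))\,b\dd\sigma$. The displacement $z=v'-v=v_*-v_*'$ splits as
\begin{equation}\label{e:z}
z=-\sin^2(\theta/2)(v-v_*)+z^\perp,\qquad z^\perp\perp v-v_*,\qquad|z^\perp|\le|z|\le d\theta.
\end{equation}
Integrals in $\sigma$ are always estimated after averaging over the reflection $z^\perp\mapsto-z^\perp$. For instance, this average of $\varphi(v')-\varphi(v)$ is at most $C\|\varphi\|_{C^2}\min(1,(d+d^2)\theta^2)$. Its integral against $b$ is then at most $C\|\varphi\|_{C^2}(1+d^\nu)$. Thus, for $g\ge0$,
\begin{equation}\label{e:dual}
\Big|\int\varphi\,Q(f,g)\dd v\Big|\le C\|\varphi\|_{C^2}\int(A_f+c_f)g\dd v.
\end{equation}

For $a\in\R^N$ and $h\in C_c^\infty(\R^N)$, define
\[
D_a(h)=\iint\big(h(v')-h(v)\big)^2B\dd\sigma\dd v\quad\text{with }v_*=a,\qquad D_f(h)=\int f(a)D_a(h)\dd a.
\]
By \eqref{e:weak1}, $\int Q(f,g)\dd v=0$. Writing $2h(h'-h)=h'^2-h^2-(h'-h)^2$ with $h'=h(v')$, and exchanging the pre- and post-collisional variables, we get
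\begin{equation}\label{e:energy}
\int h\,Q_1(f,h)\dd v=-\tfrac12D_f(h)-\tfrac12\int c_fh^2\dd v\le-\tfrac12D_f(h).
\end{equation}

\subsection{Macroscopic quantities}

\begin{lemma}\label{l:temperature}
If $n>2$, then \eqref{e:a} and \eqref{e:b} hold with $\Lambda=C(\HH+M_n)^C$.
\end{lemma}

\begin{proof}
Let $\mu$ be the mass of $f$ outside a ball of radius $\delta\le(\Theta/2)^{1/2}$. We have $\iint|w-w'|^2f(w)f(w')\dd w\dd w'=2NM^2\Theta$. The pairs inside the ball contribute at most $NM^2\Theta$. The other pairs have total mass at most $2\mu M$. By H\"older's inequality, $NM^2\Theta\le(2\mu M)^{1-2/n}(2^nMM_n)^{2/n}$. Hence $\mu\ge c(\HH+M_n)^{-C}$.
\end{proof}

By Jensen's inequality, for $p\ge1$,
\begin{equation}\label{e:jensen}
M_n^p\le\big(M^{2p-1}M_{2np}\big)^{1/2}\le M^{2p-1}+M_{2np}.
\end{equation}

Assume \eqref{e:a} and \eqref{e:b}, and let $G_v=\{a\in B_{2\Lambda}:|a-v|\ge1/\Lambda\}$. The mass outside $B_{2\Lambda}$ is at most $1/(4\Lambda)$. Therefore
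\begin{equation}\label{e:G}
\int_{G_v}f\ge\frac3{4\Lambda},\qquad\frac{\vv}{4\Lambda^2}\le|v-a|\le3\Lambda\vv\quad\text{for }a\in G_v.
\end{equation}

Finally, with $n$ and $r$ as in Theorem \ref{t:Linfty}, set $\Gamma=1+M_n$ if $\gamma+\nu>0$, and $\Gamma=1+M_n+\|f\|_{L^r_v}$ if $\gamma+\nu\le0$. In the second case $\gamma+\nu>-N(1-1/r)$. So in both cases there is $\eta\in(0,1]$ such that
\begin{equation}\label{e:Gamma}
\int f(a)\big(|v-a|^{\gamma+\nu-\eta}+|v-a|^{\gamma+\nu+\eta}\big)\dd a\le C\vv^n\Gamma.
\end{equation}

\section{The term $Q_1$}

In this section we bound $D_a$ from below for one fixed velocity $a$. Throughout, $h\in C_c^\infty(\R^N)$.

\begin{lemma}\label{l:coercive}
For every $a\in\R^N$,
\begin{gather}
\int_{1/2}^1\int\big(h(a+\lambda(v-a))-h(v)\big)^2|v-a|^\gamma\dd v\,\frac{\mathrm d\lambda}{(1-\lambda)^{1+\nu/2}}\le CD_a(h),\label{e:radial}\\
\int_0^\infty\varrho^{\gamma+\nu}\iint_{v,w\in\partial B_\varrho(a),\ |v-w|\le\varrho/2}\frac{(h(v)-h(w))^2}{|v-w|^{N-1+\nu}}\dd S(v)\dd S(w)\dd\varrho\le CD_a(h).\label{e:angular}
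\end{gather}
\end{lemma}

\begin{proof}
Take $a=0$ and write $v=\varrho\omega$ with $|\omega|=1$. Then $v'=\varrho\cos\phi\,\omega'$, where $\omega'=(\omega+\sigma)/|\omega+\sigma|$ makes an angle $\phi=\theta/2$ with $\omega$. Moreover, $\mathrm d\sigma=2^{N-1}\cos^{N-2}\phi\dd\omega'$. Therefore
\begin{equation}\label{e:D0}
D_0(h)\approx\int\big(h(\varrho\cos\phi\,\omega')-h(\varrho\omega)\big)^2\dd\mathfrak m,\qquad\mathrm d\mathfrak m=\varrho^{N-1+\gamma}\phi^{-(N-1)-\nu}\one_{\phi\le\pi/4}\dd\varrho\dd\omega\dd\omega'.
\end{equation}
The measure $\mathfrak m$ is symmetric in $\omega$ and $\omega'$, and it changes by a bounded factor under $\varrho\mapsto\varrho\cos\phi$. Hence also
\[
\int\big(h(\varrho\cos^2\!\phi\,\omega)-h(\varrho\cos\phi\,\omega')\big)^2\dd\mathfrak m\le CD_0(h).
\]
The triangle inequality gives $\int(h(\varrho\cos^2\!\phi\,\omega)-h(\varrho\omega))^2\dd\mathfrak m\le CD_0(h)$. Now integrate out $\omega'$ and set $\lambda=\cos^2\phi$. Since $\phi^{-1-\nu}\dd\phi\approx(1-\lambda)^{-1-\nu/2}\dd\lambda$, we obtain \eqref{e:radial}.

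Using \eqref{e:radial} with $\lambda=\cos\phi$, we get $\int(h(\varrho\cos\phi\,\omega')-h(\varrho\omega'))^2\dd\mathfrak m\le CD_0(h)$. Together with \eqref{e:D0}, this gives $\int(h(\varrho\omega')-h(\varrho\omega))^2\dd\mathfrak m\le CD_0(h)$, which implies \eqref{e:angular}.
\end{proof}

The radial regularity is half of the angular one. This is the origin of the exponent $N+1$ in the next inequality, which is of Faber--Krahn type.

\begin{lemma}\label{l:FK}
Let $\kappa\ge0$, $R>0$ and $Z=\{h>\kappa\}$. If $|Z|\le cR^N$, then for every $a$,
\[
\int_{|v-a|\ge R}(h-\kappa)_+^2\,|v-a|^\gamma\dd v\le C\big(|Z|/R^N\big)^{\nu/(N+1)}D_a(h).
\]
\end{lemma}

\begin{proof}
Take $a=0$. For $v=\varrho\omega$ and $\delta\le1/2$, consider
\[
\Omega(v)=\{\lambda\varrho\omega':1-\delta^2<\lambda<1,\ |\omega'|=1,\ |\omega'-\omega|<\delta\},\qquad|\Omega(v)|\approx\varrho^N\delta^{N+1}.
\]
We compare $h(\varrho\omega)$ with $h(\varrho\omega')$ using \eqref{e:angular}, and $h(\varrho\omega')$ with $h(\lambda\varrho\omega')$ using \eqref{e:radial}. In these ranges, $\delta^{1-N}\le\delta^\nu|\omega-\omega'|^{1-N-\nu}$ and $\delta^{-2}\le\delta^\nu(1-\lambda)^{-1-\nu/2}$. It follows that
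\[
\int\frac{|v|^\gamma}{|\Omega(v)|}\int_{\Omega(v)}\big(h(w)-h(v)\big)^2\dd w\dd v\le C\delta^\nu D_0(h).
\]
Choose $\delta^{N+1}=C|Z|/R^N$, so that $|\Omega(v)|\ge2|Z|$ whenever $|v|\ge R$. For such $v$ we have $h\le\kappa$ on at least half of $\Omega(v)$. The average of $(h(w)-h(v))^2$ over $\Omega(v)$ is then at least $\frac12(h(v)-\kappa)_+^2$.
\end{proof}

\section{The term $Q_2$}

In this section $-\nu<\gamma<0$, so that $c_f$ is a singular potential. We show that $D_f$ controls it.

\begin{lemma}\label{l:hardy}
There is $\alpha>0$ such that, whenever $|a-w|\ge10$ and $\eps>0$,
\[
\int_{B_\eps(w)}h^2\le C\eps^{\alpha-\gamma}\mathcal E,\qquad\mathcal E:=D_a(h)+D_w(h)+\|h\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
We may assume that $\eps$ is small. Let $\varrho_0=|a-w|$. For $|\varrho-\varrho_0|<1$, let $w_\varrho$ be the point at distance $\varrho$ from $a$ on the ray through $w$. The caps $\Sigma_\varrho=\partial B_\varrho(a)\cap B_2(w_\varrho)$ are uniformly bi-Lipschitz to the unit ball of $\R^{N-1}$. Set $e(\varrho)=\|h\|^2_{H^{\nu/2}(\Sigma_\varrho)}$. Since $\varrho^{\gamma+\nu}\ge1$, \eqref{e:angular} gives $\int e(\varrho)\dd\varrho\le C\mathcal E$. Note that $B_\eps(w)\cap\partial B_\varrho(a)\subset B_{2\eps}(w_\varrho)$.

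\smallskip\noindent\textbf{The case $-\gamma<N-1$.} Choose $\nu'$ with $-\gamma<\nu'<\min(\nu,N-1)$. The inequalities of Sobolev and H\"older on $\Sigma_\varrho$ give $\int_{\Sigma_\varrho\cap B_{2\eps}(w_\varrho)}h^2\le C\eps^{\nu'}e(\varrho)$. We conclude by integrating in $\varrho$.

\smallskip\noindent\textbf{The case $N=2$ and $1\le-\gamma<\nu$.} Here we also need $D_w$. By Morrey's inequality,
\begin{equation}\label{e:morrey}
h(w_\varrho)^2\le Ce(\varrho),\qquad|h(v)-h(w_\varrho)|^2\le C|v-w_\varrho|^{\nu-1}e(\varrho)\quad\text{for }v\in\Sigma_\varrho.
\end{equation}
Let $y(\eps)=\int_{|\varrho-\varrho_0|<\eps}h(w_\varrho)^2\dd\varrho$. Then $y(1)\le C\mathcal E$ and $\int_{B_\eps(w)}h^2\le C\eps y(\eps)+C\eps^\nu\mathcal E$. So it suffices to prove that $y(\eps)\le C\eps^s\mathcal E$ for some $s>-\gamma-1$.

For $4\eps\le R\le1/2$, let
\[
\Pi_\eps=\{v:\ \big||v-a|-\varrho_0\big|<\eps,\ \ R<|v-w|<2R\}.
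\]
Each circle $\partial B_\varrho(a)$ with $|\varrho-\varrho_0|<\eps$ meets $\Pi_\eps$ in a set of length $\approx R$, within distance $3R$ of $w_\varrho$. By \eqref{e:morrey},
\begin{equation}\label{e:Pi}
Ry(\eps)\le C\int_{\Pi_\eps}h^2+CR^\nu\mathcal E,\qquad\int_{\Pi_\eps}h^2\le CRy(\eps)+CR^\nu\mathcal E.
\end{equation}
A circle centered at $w$ meets $\Pi_\eps$ in a set of length at most $C\eps$. Indeed, by the law of cosines, the cosine of the angle between $v-w$ and $w-a$ stays in a subinterval of $[-\frac12,\frac12]$ of length at most $3\eps/R$.

Let $A\ge2$ with $4A\eps\le R$. For $v\in\Pi_\eps$, we compare $h(v)$ with the values of $h$ on the circle through $v$ centered at $w$, at distance less than $(A-1)\eps$ from $v$. These points form an arc of length $\approx A\eps$ contained in $\Pi_{A\eps}$. Averaging over this arc, and using \eqref{e:angular} with center $w$, we find
\[
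\int_{\Pi_\eps}h^2\le\frac CA\int_{\Pi_{A\eps}}h^2+C(A\eps)^\nu R^{-\gamma-\nu}D_w(h).
\]
With \eqref{e:Pi}, this gives
\[
y(\eps)\le\frac CAy(A\eps)+C\big(R^{\nu-1}+(A\eps)^\nu R^{-\gamma-\nu-1}\big)\mathcal E.
\]
Take $R=\eps^\mu$, with $\mu<1$ so close to $1$ that $\mu(\nu-1)>-\gamma-1$. We also have $\nu-\mu(\gamma+\nu+1)>-\gamma-1$. Pick $s\in(-\gamma-1,1)$ below both exponents, and then $A$ with $CA^{s-1}\le1/2$. For all small $\eps$,
\[
\eps^{-s}y(\eps)\le\tfrac12(A\eps)^{-s}y(A\eps)+C\mathcal E.
\]
Iterating, we obtain $y(\eps)\le C\eps^s\mathcal E$.
\end{proof}

\begin{cor}\label{c:hardy}
If $M\le\Lambda$ and \eqref{e:b} holds, then for $0<\eps\le1$,
\[
\int c_fh^2\dd v\le C\Lambda^C\big(\eps^\alpha D_f(h)+\eps^\gamma\|h\|^2_{L^2}\big).
\]
\end{cor}

\begin{proof}
After a dilation by $10\Lambda$, Lemma \ref{l:hardy} holds for $|a-w|\ge1/\Lambda$ with the constant $C\Lambda^C$. We average it over these $a$ with the weight $f(a)$, using \eqref{e:b}. Summing over the radii $2^{-j}\eps$, we get
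\[
\int|v-w|^\gamma h^2\dd v\le C\Lambda^C\eps^\alpha\big(D_f(h)+D_w(h)+\|h\|_{L^2}^2\big)+\eps^\gamma\|h\|_{L^2}^2.
\]
Now integrate against $f(w)\dd w$.
\end{proof}

\section{A maximum principle}\label{s:max}

Fix $z_0=(t_0,x_0,v_0)$ and $0<\tau\le\min(1,t_0)$. We write $V=\langle v_0\rangle$ and
\[
\UU=\{t_0-\tau\le t\le t_0,\ |x-x_0-(t-t_0)v_0|\le2\},\qquad\CC=\UU\times\overline{B_1(v_0)}.
\]
Then $|\CC|\le C\tau$ and $\|g\|_{L^p(\UU)}^p\le CV\|g\|_p^p$. In this section, all functions and integrals are restricted to $t\in[t_0-\tau,t_0]$.

We call $F$ \emph{admissible} if it is smooth and bounded with bounded derivatives, $F\le1$ everywhere, and $F\le0$ outside $\CC$ and at $t=t_0-\tau$. For $\ell\ge0$ and $\kappa>0$, an \emph{$(\ell,\kappa)$-truncation} of $F$ is $h=\Phi(F)$, where $\Phi$ is smooth and convex, $\Phi(y)=0$ for $y\le\ell$, and $\Phi(y)=y-\ell-\kappa$ for $y\ge\ell+2\kappa$. Thus $0\le h\le\one_{\{F>\ell\}}$, and $h\ge\kappa$ where $F\ge\ell+2\kappa$.

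\begin{lemma}\label{l:truncation}
Let $F$ be admissible and $S\ge0$. Assume that $\TT F\le Q_1(f,F)+S$ in $\{F>0\}$. Let $h$ be an $(\ell,\kappa)$-truncation and $U=\int_{\{F>\ell\}}S$. Then
\begin{equation}\label{e:trunc}
\sup_t\iint h\dd x\dd v\le U,\qquad\iint D_f(h)\dd x\dd t\le2U.
\end{equation}
If moreover $S\ge A_f$, then $|\int\varphi\,\TT h|\le CU\|\varphi\|_{L^\infty_{t,x}C^2_v}$ for every $\varphi$.
\end{lemma}

\begin{proof}
By convexity, $\Phi'(F)Q_1(f,F)\le Q_1(f,h)$. Hence $\TT h\le Q_1(f,h)+S\one_{\{F>\ell\}}$. Multiplying by $h$ and using \eqref{e:energy}, we get the second inequality in \eqref{e:trunc}. We can also write
\[
\TT h=Q(f,h)+S\one_{\{F>\ell\}}-\mu,\qquad\mu\ge c_fh\ge0.
\]
Integrating this identity gives the first inequality in \eqref{e:trunc}, and also $\int\mu\le U$. If $S\ge A_f$, then $\int(A_f+c_f)h\le2U$, and the last claim follows from \eqref{e:dual}.
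\end{proof}

In the next result, both the source and the dissipation are linear in $f$. This is why no lower bound on $f$ is needed.

\begin{prop}\label{p:max}
There are $p_0<\infty$ and $\eps_0>0$ with the following property. Let $L(t,x)\ge V^n\Gamma(t,x)$ satisfy $\|L\|_{L^{p_0}(\UU)}\le P$, with $P\ge1$. Let $F$ be admissible, with
\[
\TT F\le Q_1(f,F)+LA_f\quad\text{in }\{F>0\}.
\]
Then $F\le\ell+CP^2|\{F>\ell\}|^{\eps_0}$ for every $\ell\ge0$.
\end{prop}

\begin{proof}
Let $U(\ell)=\int_{\{F>\ell\}}LA_f$. We claim that, for some $\eps>0$ and all $\kappa>0$,
\begin{equation}\label{e:DG}
U(\ell+2\kappa)\le CP^3\kappa^{-3}U(\ell)^{1+\eps}.
\end{equation}
We may assume that $\kappa\le1$ and $0<U:=U(\ell)\le1$. Let $h$ be an $(\ell,\kappa)$-truncation, $\bar h=\int h\dd v$, and $Z'=\{F>\ell+2\kappa\}$. By \eqref{e:trunc}, $|Z'|\le U/\kappa$. Set
\[
n_1=N+\frac{(N+1)(2+\nu)}\nu,\qquad R=U^{1/(24Nn_1)},\qquad\lambda=c\kappa R^{n_1}.
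\]
Let $A'(v)=\int_{R\le|v-a|\le1/R}f(a)|v-a|^{\gamma+\nu}\dd a$. By \eqref{e:Gamma}, we have $A_f\le CL$ and $A_f-A'\le CR^\eta L$ in $\CC$. Considering separately $L\le1/R$ and $L>1/R$, we get $LA_f\le A'/R+CR^\eta L^3$. Therefore
\begin{equation}\label{e:three}
U(\ell+2\kappa)\le C\int_{Z'\cap\{\bar h>\lambda\}}L^2+CR^\eta\int_{Z'}L^3+\frac1R\int_{Z'\cap\{\bar h\le\lambda\}}A'.
\end{equation}

For the first term, Lemma \ref{l:truncation} allows us to apply the averaging Lemma \ref{l:averaging} of the appendix. It gives
\[
|\{\bar h>\lambda\}|\le C\lambda^{-3}U^{1+1/(4N)}=C\kappa^{-3}U^{1+1/(8N)}.
\]
By H\"older's inequality, the first two terms in \eqref{e:three} are at most
\[
CP^2\big(\kappa^{-3}U^{1+1/(8N)}\big)^{1-2/p_0}+CP^3R^\eta(U/\kappa)^{1-3/p_0}.
\]
Both exponents of $U$ exceed $1$ if $p_0$ is large.

For the third term, fix $(t,x)$ with $\bar h\le\lambda$. Then $|\{v:h>\kappa/2\}|\le2cR^{n_1}$. Lemma \ref{l:FK} gives
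\[
\int_{\{h\ge\kappa,\ |v-a|\ge R\}}|v-a|^\gamma\dd v\le C\kappa^{-2}R^{2+\nu}D_a(h).
\]
We integrate against $f(a)\dd a$ and use that $|v-a|^\nu\le R^{-\nu}$ in the definition of $A'$. By \eqref{e:trunc}, the third term is at most $C\kappa^{-2}RU$. This proves \eqref{e:DG}.

The usual iteration over the levels $\ell+(1-2^{-j})\delta$ \cite[Lemme 4.1]{St} shows that $U(\ell+\delta)=0$ for $\delta=CP\,U(\ell)^{\eps/3}$. By \eqref{e:trunc}, every truncation above the level $\ell+\delta$ vanishes, so $F\le\ell+\delta$. Finally, $U(\ell)\le C\int_{\{F>\ell\}}L^2\le CP^2|\{F>\ell\}|^{1/2}$. We take $\eps\le1$ and $\eps_0=\eps/6$.
\end{proof}

\section{Bounds in $L^\infty$}

In this section we assume the hypotheses of Theorem \ref{t:Linfty} and keep the notation of Section \ref{s:max}. Suppose that $f\le m$ for $t\in[t_0-\tau,t_0]$, where $m\ge1$. Here and below, $\zeta$ denotes a smooth function supported in the unit ball, with $0\le\zeta\le1$ and $\zeta(0)=1$. Set
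\[
\chi=1-\zeta\Big(\frac{t-t_0}\tau,\ x-x_0-(t-t_0)v_0,\ v-v_0\Big),\qquad F=\frac fm-\chi.
\]
The function $F$ is admissible, and $F(z_0)=f(z_0)/m$. By \eqref{e:Q1upper} and $|\TT\chi|\le C/\tau$,
\begin{equation}\label{e:S}
\TT F\le Q_1(f,F)+S,\qquad S:=c_f+C(A_f+1/\tau)\ge1.
\end{equation}
In $\CC$ we have the crude bound $S\le C\Lambda(mV/\tau)^C$, and \eqref{e:G} gives $A_f\ge c\Lambda^{-C}V^{\gamma+\nu}$. Since $\Gamma\le3\Lambda$, Proposition \ref{p:max} applies with $L=C(\Lambda mV/\tau)^C$, provided that $p$ is large. We conclude that, for every $\ell\ge0$,
\begin{equation}\label{e:pointwise}
f(z_0)/m\le\ell+C(KmV/\tau)^{C}\,|\{F>\ell\}|^{\eps_0}.
\end{equation}
The exponents in \eqref{e:pointwise} do not depend on $p$. The next lemma shows that the measure is small enough to overcome any such polynomial loss.

\begin{lemma}\label{l:measure}
Let $\tau=m^{-1/\beta}$ and $X=mV$. There is $\delta>0$ with the following property. For every $A>0$ there are $p$ and $C_A$ such that $|\{F>1/4\}|\le C_AX^{-A}$ whenever $m\ge C$ and $K\le m^{\delta/2}$.
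\end{lemma}

\begin{proof}
We call $(t,x)$ \emph{good} if $\Lambda(t,x)\le X^\delta$. The remaining points contribute
\begin{equation}\label{e:bad}
\mathcal B:=\int_{\CC\cap\{\Lambda>X^\delta\}}S\le CX^CK^pX^{-\delta(p-1)}\le CX^{C-\delta p/2},
\end{equation}
with $C$ independent of $p$. At a good point, let $Z=\{v:F>1/8\}$. This set is contained in $B_1(v_0)\cap\{f>m/8\}$.

\smallskip\noindent\textbf{The case $\gamma+\nu>0$.} By \eqref{e:a}, $|Z|\le C\Lambda/(mV^2)$. Let $h$ be a truncation of $F$ at a level $\ell\ge1/8$. We apply Lemma \ref{l:FK} to it with $\kappa=0$ and $R=V/(8\Lambda^2)$. This is allowed if $\delta$ is small and $m$ is large. Integrating against $f(a)\dd a$ and using \eqref{e:G}, we get
\[
V^\gamma\|h\|_{L^2_v}^2\le C\Lambda^C(mV^{N+2})^{-\nu/(N+1)}D_f(h),
\]
that is,
\begin{equation}\label{e:FK}
V^{\gamma+\nu}\|h\|_{L^2_v}^2\le C\Lambda^CX^{-\nu/(N+1)}D_f(h).
\end{equation}
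In $\CC$ we have $A_f\le C\Lambda V^{\gamma+\nu}$ and $1/\tau\le X^{1/\beta}$, where $1/\beta<\nu/(N+1)$. If $\gamma\ge0$, then $c_f\le C\Lambda V^{\gamma+\nu}$ as well. If $\gamma<0$, we estimate $\int c_fh^2$ by Corollary \ref{c:hardy} with $\eps^\gamma=X^{1/\beta}$. In either case, \eqref{e:FK} gives some $\alpha_1>0$ such that
\[
\int Sh^2\dd v\le C\Lambda^CX^{-2\alpha_1}D_f(h)\le X^{-\alpha_1}D_f(h)
\]
at good points, if $\delta$ is small and $m$ is large.

Given an integer $J$, let $\kappa=1/(16J)$, $\ell_j=1/8+2j\kappa$ and $U_j=\int_{\{F>\ell_j\}}S$. Let $h_j$ be an $(\ell_j,\kappa)$-truncation. By \eqref{e:trunc},
\[
U_{j+1}\le\kappa^{-2}\int Sh_j^2\le2\kappa^{-2}\big(X^{-\alpha_1}U_j+\mathcal B\big).
\]
Since $U_0\le CX^C$ and $S\ge1$, we obtain $|\{F>1/4\}|\le U_J\le C_J(X^{C-J\alpha_1}+\mathcal B)$. We choose $J$ and $p$ large and use \eqref{e:bad}.

\smallskip\noindent\textbf{The case $\gamma+\nu\le0$.} At good points we use a quantitative version of the argument in \cite[Section 7]{S}. Choose $\nu'<\nu$ larger than $N/\beta$ and $N/r-N-\gamma$. We have $\int_{B_\varrho(v)}f\le C\min(m\varrho^N,\Lambda\varrho^{N-N/r})$. Summing over dyadic radii, on either side of $\varrho=m^{-r/N}$, we get $c_f\le C\Lambda m^{r\nu'/N}$. Since $A_f\le C(c_f+M)$,
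\begin{equation}\label{e:Ssoft}
S\le C\Lambda m^{r\nu'/N}.
\end{equation}

Fix $v\in Z$. Let $g$ be the restriction of $f$ to the part of $G_v$ where $f^{r-1}\le4\Lambda^2$. By \eqref{e:c} and \eqref{e:G}, $\int g\ge1/(2\Lambda)$. From \eqref{e:K}, \eqref{e:polar} and \eqref{e:G}, for $\varrho\le1/(2\Lambda)$,
\[
K_g(v,z)\le C\Lambda^CV^{\gamma+\nu+1}|z|^{-N-\nu},\qquad\int_{\varrho<|z|<2\varrho}K_g(v,z)\dd z\ge c\Lambda^{-C}V^{\gamma+\nu}\varrho^{-\nu}.
\]
By \eqref{e:c}, $|Z|\le C\Lambda m^{-r}V^{-k_0}$. Choose $\varrho^N=C\Lambda^Cm^{-r}V^{1-k_0}$, with $C$ so large that the points $v+z\in Z$ account for at most half of the last lower bound. As $k_0>1$, we have $\varrho\le1/(2\Lambda)$ if $\delta$ is small and $m$ is large. Thus
\[
\int_{v+z\notin Z}K_f(v,z)\dd z\ge c\Lambda^{-C}m^{r\nu/N}V^{\gamma+\nu+(k_0-1)\nu/N}.
\]
The exponent of $V$ is positive. By \eqref{e:Ssoft}, the right hand side exceeds $32S$, again for $\delta$ small and $m$ large.

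Let $h$ be a $(\frac18,\frac1{32})$-truncation of $F$. The function $h-(F-\frac5{32})$ is non negative, vanishes where $F\ge\frac3{16}$, and is at least $\frac1{32}$ where $F\le\frac18$. So $Q_1(f,F)\le Q_1(f,h)$ in $\{F>\frac3{16}\}$, and at good points of this set $Q_1(f,F)\le Q_1(f,h)-S$. Hence the admissible function $\tilde F=h-\frac1{32}$ satisfies
\[
\TT\tilde F\le Q_1(f,\tilde F)+S\one_{\{\Lambda>X^\delta\}}\quad\text{in }\{\tilde F>0\}.
\]
We apply \eqref{e:trunc} to a $(0,\frac1{32})$-truncation of $\tilde F$. This gives $|\{F>1/4\}|\le32\mathcal B$, and we conclude by \eqref{e:bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Linfty}]
We use \eqref{e:pointwise} with $\ell=1/4$, and Lemma \ref{l:measure} with $A$ large. They give $f(z_0)\le m/2$ as soon as $m\ge m_*:=CK^{2/\delta}$. The point $z_0$ is arbitrary. So, for $m\ge m_*$, the bound $f\le m$ for $t\ge t_1$ implies $f\le m/2$ for $t\ge t_1+m^{-1/\beta}$.

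Since $f$ is bounded, we can start from a level $2^jm$ with $j$ large and halve it repeatedly. We find that $f\le m$ for $t\ge\sum_{i\ge1}(2^im)^{-1/\beta}=Cm^{-1/\beta}$. This holds for every $m\ge m_*$, which proves the theorem.
\end{proof}

\begin{cor}\label{c:decay}
For every $q\ge0$ there is $k$ such that, if in addition $I_k(t)\le K$ for all $t$, then $f\le C(K+1/t)^C\vv^{-q}$.
\end{cor}

\begin{proof}
Take $\tau=\min(1,t_0/2)$. By Theorem \ref{t:Linfty}, $f\le m:=C(K+1/t_0)^C$ for $t\in[t_0-\tau,t_0]$. We apply \eqref{e:pointwise} with $\ell=V^{-q}/m$. Since $|\{F>\ell\}|\le|\CC\cap\{f>V^{-q}\}|\le CKV^{q-k}$, it suffices to take $k$ large.
\end{proof}

\section{Bounds for large velocities}

We begin with a version of Povzner's inequality \cite{P}.

\begin{lemma}\label{l:povzner}
Let $W=w(\vv)>0$, where $w(y)/y^4$ is non decreasing and $y|w'|+y^2|w''|\le Cw$. For $|v_*|\le|v|$,
\begin{equation}\label{e:J}
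|J_W|\le Cd^2\vv^{-2}W(v).
\end{equation}
If $\gamma\ge-2$ and $s\ge0$, then
\begin{equation}\label{e:povzner}
\int WQ(f,f)\dd v\le\int fW\vv^\gamma\big(-cM+CM_s\vv^{-s}\big)\dd v.
\end{equation}
\end{lemma}

\begin{proof}
On $B_{2|v|}$ we have $|D^2W|\le CW(v)\vv^{-2}$. By \eqref{e:z} and Taylor's formula, the averaged integrand of $J_W$ is at most $Cd^2\theta^2\vv^{-2}W(v)$. This gives \eqref{e:J}. It also shows that the angles $\theta\le\theta_0$ contribute at most $C\theta_0^{2-\nu}W(v)$.

Suppose that $\langle v_*\rangle\le\eps\vv$. Since $|v'-v_*|=d\cos\frac\theta2$ and $|v_*'-v_*|=d\sin\frac\theta2$, we have
\[
\langle v'\rangle\le(\cos\tfrac\theta2+2\eps)\vv,\qquad\langle v_*'\rangle\le(\sin\tfrac\theta2+2\eps)\vv.
\]
For $\theta_0\le\theta\le\pi/2$ and $\eps$ small in terms of $\theta_0$, it follows that
\[
W(v')+W(v_*')\le\big((\cos\tfrac\theta2+2\eps)^4+(\sin\tfrac\theta2+2\eps)^4\big)W(v)\le\big(1-\tfrac14\sin^2\theta\big)W(v).
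\]
Choosing first $\theta_0$ and then $\eps$, we get $d^\gamma J_W\le-c\vv^\gamma W(v)$ for these $v_*$. The velocities with $\langle v_*\rangle>\eps\vv$ have mass at most $CM_s\vv^{-s}$. For them, \eqref{e:J} and $\gamma\ge-2$ give $d^\gamma|J_W|\le C\vv^\gamma W(v)$. We conclude by \eqref{e:weak2}.
\end{proof}

\begin{lemma}\label{l:moments}
Let $\gamma\ge-2$, $k\ge4$ and $j=4(N+2)$. There is $p=p(k)$ such that $\|\HH\|_p\le K$ with $K\ge1$ implies
\[
I_k(t)\le C\big(K^C+I_{k+j}(0)\big),\qquad\text{and}\qquad I_k(t)\le C(K+1/t)^C\ \text{ if }\gamma>0.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be smooth and non decreasing, with $\xi(y)\le y$, $\xi(y)=y$ for $y\le1/2$, and $\xi=1$ for $y\ge2$. Given $(t_0,x_0)$, set
\[
R(t,x)=\big(1+|t-t_0|^2+|x-x_0|^2\big)^{1/8},\qquad W=\vv^k\,\xi(\vv/R)^j.
\]
Lemma \ref{l:povzner} applies to $W$ uniformly in $R$. We have $W\le\vv^{k+j}R^{-j}$, and $R^{-j}$ is integrable in $\R^{1+N}$. Also $W\ge c\vv^k$ when $t=t_0$ and $|x-x_0|\le1$. Since $|\nabla_{t,x}R|\le R^{-3}$, and $\TT W=0$ for $\vv\ge2R$,
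\[
|\TT W|\le CW\vv R^{-4}\one_{\{\vv\le2R\}}\le CW\vv^{\gamma-1}.
\]
Let $y(t)=\iint fW\dd x\dd v$. Using \eqref{e:povzner} with $s=2$,
\[
y'\le\iint fW\big(-c\HH^{-1}\vv^\gamma+C\HH\vv^{\gamma-1}\big)\dd x\dd v.
\]
The factor in parentheses is positive only where $\vv\le C\HH^2$. Hence $y'\le C\int\HH^CR^{-j}\dd x$. Integrating over $[0,t_0]$ gives the first estimate.

For the second one we may assume $t_0\le1$, after a translation in time. Let $\mu=1+(k+j)/\gamma$. Differentiating $t^\mu y$ adds $\mu/t$ to the factor in parentheses. It is then positive only where $\vv\le C\HH^2+C(\HH/t)^{1/\gamma}$. There it is at most $C\HH^C/t$, and $W\le C\HH^Ct^{1-\mu}R^{-j}$. Thus $(t^\mu y)'\le C\int\HH^CR^{-j}\dd x$, and we integrate as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:temperature}]
Fix $t_0>0$ and $n=4+\gamma+\nu$. By Lemma \ref{l:moments}, any prescribed $I_k$ is at most $C(K+1/t_0)^C$ on $[t_0/2,t_0]$, provided that the exponents in the hypotheses are large enough. Let $\Lambda$ be given by Lemma \ref{l:temperature}. By \eqref{e:jensen}, the norm of $\Lambda$ required in Theorem \ref{t:Linfty} obeys a bound of the same form on that interval. We apply Corollary \ref{c:decay} on $[t_0/2,t_0]$.
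\end{proof}

\begin{proof}[Proof of Corollary \ref{c:smooth}]
The main theorem of \cite{IS} concerns periodic solutions with $\gamma+\nu\in[0,2]$. It bounds all $\vv^qD^jf$ for positive times, uniformly in $T$, in terms of pointwise upper bounds for $M$, $1/M$, $E$ and $\int f\log f\dd v$. If $\gamma\le0$, the bounds also depend on the norms $\|\vv^qf\|_{L^\infty}$ at the initial time. Theorem \ref{t:temperature} supplies all these quantities from time $\tau/2$ on.
\end{proof}

\section{Lower bound}

We now apply Proposition \ref{p:max} to propagate positivity, and we prove Theorem \ref{t:criterion}.

\begin{lemma}\label{l:lower}
Assume $\|\Gamma\|_{p_0}\le K$ and $\langle v_0\rangle\le V_0$. There is $\tau_0=\tau_0(K,V_0)\in(0,1]$ such that, for $0<\tau\le\min(\tau_0,t_0)$,
\[
f(t_0,x_0,v_0)\ge\tfrac12\min\big\{f(t_0-\tau,x,v):|x-x_0+\tau v_0|\le2\tau,\ |v-v_0|\le1\big\}.
\]
\end{lemma}

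\begin{proof}
Call the minimum $\mu$, and assume that $\mu>0$. Let
\[
\chi=\zeta\Big(\frac{x-x_0-(t-t_0)v}\tau,\ v-v_0\Big),\qquad F=\chi-f/\mu.
\]
Then $F$ is admissible, $\TT\chi=0$, and $\|\chi\|_{C^2_v}\le C$. Since $Q_2(f,f)\ge0$, \eqref{e:Q1upper} gives
\[
\TT F\le Q_1(f,F)-Q_1(f,\chi)\le Q_1(f,F)+CA_f.
\]
We apply Proposition \ref{p:max} with $L=CV^n\Gamma$ and $\ell=0$. As $|\CC|\le C\tau$, we get $F(z_0)\le C(K,V_0)\tau^{\eps_0}$. This is at most $1/2$ if $\tau$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:criterion}]
We may assume that $f\not\equiv0$. Fix $q$. For now, $p$ is allowed to depend on $q$.

\smallskip\noindent\textbf{Moments.} There is $\eps>0$ such that $\int\vv^kQ(f,f)\dd v\le CYM_{k-\eps}$ for all $k\ge4$. For $\gamma\ge0$ this is \eqref{e:povzner}. For $-2\le\gamma<0$ it is \eqref{e:povzner} with $s=0$. For $\gamma<-2$ it follows from \eqref{e:weak2} and \eqref{e:J}, because $f*|\cdot|^{\gamma+2}\le CY$ by H\"older's inequality.

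For $k\ge\eps$ we have $YM_{k-\eps}\le M_k+Y^{1+k/\eps}$. We integrate over a period and apply Gronwall's lemma. This gives $\sup_{t<T}I_k(t)<\infty$ if $p\ge1+k/\eps$. By \eqref{e:jensen}, any prescribed norm $\|M_n\|_{p'}$ is finite if $p$ is large. In particular, $\|\Gamma\|_{p_0}<\infty$.

\smallskip\noindent\textbf{Positivity.} Let $0<t<T$. We first show that $f(t,x,\cdot)$ is either positive or identically zero, following the argument in \cite[Chapter 2, Section 6]{V}. If not, it is positive in an open ball and vanishes at a point $v$ of its boundary. At this minimum point, $0=\TT f=\int f(v+z)K_f(v,z)\dd z$. But there are $z\perp w$ with $|z|<|w|$ such that $v+z$ and $v+w$ lie in the ball. By \eqref{e:K} the integral is positive, which is a contradiction.

Next we exclude vacuum. Let $0<t_2<T$. The total mass is conserved, so $M(t_2,x_2)>0$ for some $x_2$. Given $A>0$, suppose that $M$ vanishes somewhere in the cone $|x-x_2|\le A(t-t_2)$, and let $(t_0,x_0)$ be an earliest such point. Take $v_0=(A+2)(x_0-x_2)/|x_0-x_2|$, or $v_0=0$ if $x_0=x_2$. For small $\tau$, the ball $|x-x_0+\tau v_0|\le2\tau$ lies in the cone at time $t_0-\tau$. Lemma \ref{l:lower} then gives $f(t_0,x_0,v_0)>0$, a contradiction. Since $A$ and $t_2$ are arbitrary, $f>0$ for $0<t<T$.

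\smallskip\noindent\textbf{Conclusion.} Let $\tau_1=\min(\tau_0,T/2)$, with $\tau_0$ from Lemma \ref{l:lower} for $V_0=2$. By periodicity, $f(T-\tau_1,\cdot,\cdot)$ has a positive minimum $\mu$ on $\R^N\times\overline{B_2}$. The number $\tau_0$ does not depend on $\mu$. So Lemma \ref{l:lower} gives
\begin{equation}\label{e:lower}
f\ge\mu/2\quad\text{in }[T-\tau_1,T)\times\R^N\times B_1.
\end{equation}
Hence \eqref{e:b} holds on this time interval as soon as $\Lambda$ exceeds some constant. If $\gamma+\nu\le0$, pick $r'\in(N/(N+\gamma+\nu),r)$. By Young's inequality, $\int\vv^{k_0}f^{r'}\dd v\le Y^r+M_{k_1}$ for some $k_1$, so we can use \eqref{e:c} with $r'$ in place of $r$. For $p$ large, all hypotheses of Corollary \ref{c:decay} hold on $[T-\tau_1,T']$, uniformly in $T'<T$. Thus $\vv^qf$ is bounded up to time $T$.

We do this once with a value of $q$ large enough to make $Y$ bounded. This fixes $p$. Then $Y$ belongs to every $L^p$, and the argument applies to all $q$. The claim about derivatives follows from \eqref{e:lower} and Corollary \ref{c:smooth}.
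\end{proof}

\section{Examples}

In this section we prove Proposition \ref{p:examples}. For $N=3$, $-2\le\gamma\le0$ and any $b$ as above, Imbert, Silvestre and Villani \cite{ISV} proved that the homogeneous equation has a global classical solution for all rapidly decaying data. It is smooth and rapidly decaying for $t>0$. We may restart it at a small positive time to obtain a solution in our sense. The quantity $\HH$ is constant in time, and the entropy does not increase. Let $g_\eps$ be the centered Gaussian probability density with covariance $\eps^2I$.

\begin{proof}[Proof of {\rm(i)}]
Take $f(0)=g_\eps+\eps^2g_{1/\eps}$. Then $M=1+\eps^2$, $E=NM$ and $\Theta=1$. Fix $s\in(\max(1,\nu),2)$. Let $\varphi$ be smooth, equal to $|v|^2$ in $B_2$ and to $|v|^s$ outside $B_3$, and at least $1$ outside $B_1$.

By conservation of energy, $J_\varphi=0$ when $v,v_*\in B_1$. The gradient of $\varphi$ is both Lipschitz and $C^{s-1}$, so \eqref{e:z} gives $|J_\varphi|\le C\min(d^2,d^s)$. Hence $d^\gamma|J_\varphi|\le C\varphi(v)$ whenever $|v_*|\le|v|$. By \eqref{e:weak2} and Gronwall's lemma, $\int f(1)\varphi\le C\int f(0)\varphi\le C\eps^{2-s}$. So $f(1)$ concentrates at the origin as $\eps\to0$.
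\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The hypothesis allows us to pick $\alpha$ with $2/N<\alpha<\min(1,|\gamma+\nu|/\nu)$. Let $|v_0|=V$ be large and $\varrho=V^{-\alpha}$. Take $f(0)=g_1+V^{-2}g_\varrho(\cdot-v_0)$. Both $\HH$ and the entropy are bounded above independently of $V$.

Let $\varphi=\exp(-\langle(v-v_0)/\varrho\rangle)$, so that $|D^i\varphi|\le C\varrho^{-i}\varphi$. In $J_\varphi$ we use Taylor's formula for $\theta\le\varrho/d$, and we discard the gain terms for larger angles. This gives $J_\varphi\ge-C(\varphi(v)+\varphi(v_*))\min((d/\varrho)^2,(d/\varrho)^\nu)$. Since $\gamma\ge-2$, the function $y(t)=\int f\varphi$ satisfies
\[
y'\ge-C\varrho^{-\nu}\iint f(v)\varphi(v)f(v_*)\max(d,\varrho)^{\gamma+\nu}\dd v_*\dd v.
\]
For $|v|\ge V/2$, the mass and energy bounds give
\[
\varrho^{-\nu}\int f(v_*)\max(d,\varrho)^{\gamma+\nu}\dd v_*\le C\big(\varrho^{-\nu}V^{\gamma+\nu}+\varrho^\gamma V^{-2}\big)\le C.
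\]
For $|v|<V/2$ we have $\varphi\le e^{-V/2}$. Thus $y'\ge-Cy-CV^2e^{-V/2}$, and $y(1)\ge cV^{-2}$ for large $V$. It follows that $\|f(1)\|_{L^\infty}\ge cV^{N\alpha-2}\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $t_0$ be small and $\eps=t_0^{2/\nu}$. Take $f(0)=g_\eps+g_\eps(\cdot-e_1)$. By Lemmas \ref{l:moments} and \ref{l:temperature}, the hypotheses of Theorem \ref{t:Linfty} hold with a constant $\Lambda$ independent of $t_0$. Write $v=(v_1,\bar v)$.

For $s\in(\nu,2)$, the function $\psi=(\eps^2+|\bar v|^2)^{s/2}$ has a $C^s$ seminorm bounded uniformly in $\eps$. So $|J_\psi|\le Cd^s$, and $\int f\psi\le Ct_0$ for $t\le t_0$. In particular, $\int f|\bar v|^\nu\le Ct_0^{\nu/s}$.

Let $\varrho=t_0^{1/\nu-\delta}$ with $\delta>0$ small, and $\varphi=\zeta(v_1/\varrho^2,\bar v/\varrho)$. In \eqref{e:z}, the first component of $z^\perp$ is at most $\theta|\bar v-\bar v_*|$. Hence
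\[
\Big|\int\big(\varphi(v')-\varphi(v)\big)b\dd\sigma\Big|\le C\Big(\frac{d^{\nu/2}+d^\nu}{\varrho^\nu}+\frac{|\bar v-\bar v_*|^\nu}{\varrho^{2\nu}}\Big).
\]
By \eqref{e:weak1}, $\int f\varphi$ changes on $[0,t_0]$ by at most $C(t_0^{\delta\nu}+t_0^{2\delta\nu+\nu/s-1})$. If $s$ is close to $\nu$, this tends to zero with $t_0$. On the other hand, $\int f(0)\varphi\to1$. Therefore $\|f(t_0)\|_{L^\infty}\ge c\varrho^{-N-1}=c\,t_0^{-(N+1)(1/\nu-\delta)}$, and $\delta$ is arbitrary.
\end{proof}

\appendix
\section{An averaging lemma}

The following is a variant of the classical velocity averaging lemmas \cite{DLM}. We include a proof because the right hand side is only controlled in $L^1$.

\begin{lemma}\label{l:averaging}
Let $0\le h\le1$ be smooth for $t_0-\tau\le t\le t_0$, supported in $\CC$, and zero at $t=t_0-\tau$. Assume that $\sup_t\iint h\dd x\dd v\le U$, and that $|\int\varphi\,\TT h|\le U\|\varphi\|_{L^\infty_{t,x}C_v^2}$ for all $\varphi$. Then $\bar h=\int h\dd v$ satisfies
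\[
|\{\bar h>\lambda\}|\le C\lambda^{-3}U^{1+1/(4N)}\qquad\text{for }0<\lambda\le1.
\]
\end{lemma}

\begin{proof}
Consider a Littlewood--Paley decomposition in $x$, $\bar h=\bar h_{\le J}+\sum_{j>J}\psi_j*\bar h$, with even kernels $\psi_j$ at frequency $\approx2^j$. We have $|\bar h_{\le J}|\le C_02^{JN}U$. Let $J\ge0$ be the largest integer with $C_02^{JN}U\le\lambda/3$. If there is none, then $U\ge c\lambda$, and the claim follows from Chebyshev's inequality.

Extend $h$ and $\TT h$ by zero outside the time interval, and let $\tau_j=2^{-3j/4}$. For $t\le t_0$,
\[
h(t,x,v)=\int_0^\infty e^{-s/\tau_j}\big(h/\tau_j+\TT h\big)(t-s,x-sv,v)\dd s.
\]
Accordingly, $\psi_j*\bar h=u_j+w_j$, where $u_j$ comes from $h/\tau_j$ and $w_j$ from $\TT h$.

The Fourier transform of $u_j$ in $(t,x)$ is $\hat\psi_j(\xi)\int\hat h\,(1+i\tau_j(\omega+v\cdot\xi))^{-1}\dd v$. Moreover,
\[
\int_{B_1(v_0)}\frac{\mathrm dv}{1+\tau_j^2(\omega+v\cdot\xi)^2}\le\frac C{\tau_j|\xi|}.
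\]
By the Cauchy--Schwarz inequality, $\|u_j\|_{L^2}^2\le C2^{-j/4}\|h\|^2_{L^2}\le C2^{-j/4}U$.

Let $|g|\le1$ be supported in $\{t\le t_0\}$. Then $\iint w_jg\dd x\dd t=\int\varphi\,\TT h$, where
\[
\varphi(t,x,v)=\int_0^\infty e^{-s/\tau_j}(\psi_j*g)(t+s,x+sv)\dd s,\qquad\|\varphi\|_{C_v^2}\le C\tau_j(\tau_j2^j)^2=C2^{-j/4}.
\]
So $\|w_j\|_{L^1(t\le t_0)}\le C2^{-j/4}U$. Summing over $j>J$ and using Chebyshev's inequality, we obtain $|\{\bar h>\lambda\}|\le C\lambda^{-2}2^{-J/4}U$. Finally, $2^{-J}\le C(U/\lambda)^{1/N}$.
\end{proof}

\end{document}
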